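\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{IntroA}{Theorem~\ref{thm:criterion}}
\newtheorem*{IntroB}{Theorem~\ref{thm:sg}}
\newtheorem*{IntroC}{Theorem~\ref{thm:class}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\eps}{\epsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cS}{\mathcal{S}}

\title{Takeuchi's Lemma over Commutative Rings\\ with Applications to Pathlike Co/Bialgebras and Antipodes}
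\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a map out of a filtered coalgebra over a commutative ring is convolution invertible as soon as it is invertible on the lowest step of the filtration. Kaufmann and Mo proved this form of Takeuchi's lemma assuming that an Ext group vanishes. We give a criterion that needs no hypothesis, and we remove the Ext condition altogether for pathlike and sg-flavored coalgebras. In general the condition cannot be omitted, even when the target is the ground ring. It can always be omitted exactly over von Neumann regular rings. Over Noetherian rings we also characterize the lowest steps, and the targets, for which it can be omitted stably under base change. Commutative targets are among them. As an application, the existence of an antipode on a commutative or cocommutative bialgebra over a Noetherian ring can be tested on fibres, with no flatness or finiteness assumption.
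\end{abstract}

\noindent\emph{Key words:} convolution inverse; antipode; QT-filtration; pathlike coalgebra; weakly finite ring

\noindent\emph{2020 Mathematics Subject Classification:} 16T15; 16T05; 16T10

\section{Introduction}

Antipodes are inverses in a convolution algebra $\Hom(C,A)$, and so are the inverse characters of Connes--Kreimer renormalization \cite{CK}. The usual way to produce them is to invert on a small part of $C$ and then climb a filtration. This goes back to Milnor and Moore \cite{MM} in the connected graded case. Over a field, Takeuchi \cite{Tak} showed that it is enough to invert on the coradical. See \cite{GG} for connected filtrations and \cite{HKL} for recent recursive formulas over a field.

The most general version that we know is due to Kaufmann and Mo \cite[Theorem 3.3]{KM}. They consider a coalgebra $C$ over a commutative ring $R$ with a \emph{QT-sequence}. This is an exhaustive filtration $F_0\subset F_1\subset\cdots$ with
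\[
\Delta(F_0)\subset F_0\bt F_0,\qquad \Delta(F_p)\subset F_{p-1}\bt C+C\bt F_{p-1}\quad(p\geq1),
\]
where $\bt$ denotes the image of the tensor product. They prove that $f\colon C\to A$ is invertible if and only if $f|_{F_0}$ is, provided that $\Ext^1_R(C/F_0,A)=0$. The proviso serves to extend the inverse from $F_0$ to $C$. It is automatic if $F_0$ splits off, as it does over a field or for the simply colored coalgebras of \cite{Mo}. It already fails for $R=A=\ZZ$ and $C/F_0=\ZZ/2$. We therefore ask:
\begin{quote}
Does Takeuchi's lemma hold over a commutative ring without the Ext hypothesis? If not, what is the correct statement, and exactly when is the hypothesis superfluous?
\end{quote}

The answer to the first question is no. Section~\ref{sec:setup} gives a counterexample which is free of rank four over $\ZZ$. The correct statement uses the operators $T_f(m\ot c)=mf(c_{(1)})\ot c_{(2)}$ and $T'_f(c\ot n)=c_{(1)}\ot f(c_{(2)})n$. It is proved in Section~\ref{sec:criterion} for \emph{bases}, a class of submodules that includes the lowest step of every QT-sequence.

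\begin{IntroA}
Let $F$ be a base of $C$. A map $f\colon C\to A$ is invertible if and only if $T_f$ is injective on $M\bt F$ and $T'_f$ is injective on $F\bt N$, for all right $A$-modules $M$ and all left $A$-modules $N$.
\end{IntroA}

This contains the theorem of Kaufmann and Mo, and it gives Takeuchi's lemma for every pure $F_0$. It also removes the Ext and splitting assumptions from their results on sg-flavored and pathlike coalgebras \cite[Theorems 3.14 and 3.21]{KM}.

\begin{IntroB}
Let $C$ have a base spanned by a set $G$ of semigrouplike elements. A map $f\colon C\to A$ is invertible if and only if $f(g)$ is a unit of $\eps(g)A$ for every $g\in G$.
\end{IntroB}

For general bases, the decisive property is that the inverse can be written locally as a noncommutative polynomial in $f$. In Section~\ref{sec:poly} we assume that $R$ is Noetherian or that the base is projective. We show that the property can then be tested over residue fields, and that it is equivalent to the validity of Takeuchi's lemma for $f$ after every base change (Theorem~\ref{thm:main}). This leads to the following classification in Section~\ref{sec:class}. A \emph{pair} $(C,D)$ is a coalgebra $C$ with a subcoalgebra $D$ that is a base.

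\begin{IntroC}
\leavevmode
\begin{enumerate}
\item[$1.$] Takeuchi's lemma holds for all pairs and all targets over $R$ if and only if $R$ is von Neumann regular.
\item[$2.$] Let $D$ be an $R$-coalgebra, with $R$ Noetherian or $D$ projective. The lemma holds for all pairs $(C,D\ot R')$ and all targets, over all commutative $R$-algebras $R'$, if and only if every geometric fibre of $D$ is pointed.
\item[$3.$] Let $A$ be a ring. The lemma holds for all pairs over Noetherian ground rings and all targets that are central extensions of $A$ if and only if every central extension of $A$ is weakly finite.
\end{enumerate}
\end{IntroC}

In particular, over a Noetherian ring no hypothesis is needed if the target is commutative, which is the case of renormalization. The word Noetherian cannot be deleted: over a suitable ring the lemma fails with $A=R$ (Theorem~\ref{thm:nonnoeth}). Section~\ref{sec:antipodes} contains a fibre criterion for antipodes, and a flat filtered bialgebra which is not Hopf although its degree zero part is.

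Several ingredients come from elsewhere. The triangular matrix behind the counterexamples appears in \cite[Example 4.1]{SvW}, where inverse-closed subrings of matrix rings are studied. Over a field, the role of weak finiteness for convolution algebras and bi-ideals is known from work of Nichols \cite{Nic} and Skryabin \cite{Skr,Skr2}. Fibre criteria for \emph{flat} group schemes are developed in \cite{HNS}. Our replacement for flatness is the integrality theorem of Par\'e and Schelter \cite{PS}, of which we prove the version we need in Appendix~\ref{app}. Section~\ref{sec:conclusion} gives a conclusion and an outlook.

\section{Bases and key examples}\label{sec:setup}

\subsection{Setup and basic notation}

Rings are unital, coalgebras are counital, and $\ot$ is taken over the commutative ring $R$. No module is assumed to be flat. We use Sweedler's notation without summation signs and write $\Delta^{(n)}\colon C\to C^{\ot n}$ for the iterated coproduct. A \emph{set of legs} for a finite set $X\subset C$ is a finite set $X'$ with $\Delta(X)\subset RX'\bt RX'$.

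The product of $\Hom(C,A)$ is convolution. We write it as juxtaposition and denote its unit by $1$. An element $a\in A$ is identified with the map $c\mapsto\eps(c)a$. If $B$ is an algebra over a commutative $R$-algebra $R'$ and $A\to B$ is an $R$-algebra map, then $f$ induces an $R'$-linear map $f_B\colon C\ot R'\to B$. For the residue field $R'=k(\fp)$ of a prime $\fp$ and $B=A\ot k(\fp)$ we write $f_\fp$. The \emph{fibres} of $C$ are the coalgebras $C\ot k(\fp)$, and the \emph{geometric fibres} are the $C\ot\overline{k(\fp)}$.

\begin{Definition}
A submodule $F\subset C$ is a \emph{base} if $\Delta(F)\subset F\bt F$ and, for every $c\in C$, the image of $\Delta^{(n)}(c)$ in $(C/F)^{\ot n}$ vanishes for all large $n$.

A \emph{pair} $(C,D)$ is an injective coalgebra map $D\to C$ whose image is a base. \emph{Takeuchi's lemma holds} for this pair and the target $A$ if every $f\in\Hom(C,A)$ whose restriction to $D$ is invertible is itself invertible.
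\end{Definition}

The converse implication always holds, since restriction is a ring map.

\begin{Lemma}
The lowest step $F_0$ of a QT-sequence is a base. In particular, the coradical of a coalgebra over a field is a base.
\end{Lemma}

\begin{proof}
We claim that $\Delta^{(n)}(F_p)$ vanishes in $(C/F_0)^{\ot n}$ for $n\geq2^p$. This is clear for $p=0$. For $p\geq1$, write $\Delta^{(n)}=(\Delta^{(n')}\ot\Delta^{(n'')})\Delta$ with $n',n''\geq2^{p-1}$ and use induction.
\end{proof}

\begin{Definition}
A ring is \emph{weakly finite} if $xy=1$ implies $yx=1$ for square matrices over it. A \emph{central extension} of $A$ is a ring map $A\to B$, not necessarily injective, such that $B$ is generated by the image of $A$ and by central elements. We call $A$ \emph{absolutely weakly finite} if all its central extensions are weakly finite.
\end{Definition}

This property passes to central extensions. It holds for commutative rings and for PI rings, as these classes are closed under central extensions and consist of weakly finite rings. It holds for left or right Noetherian rings by Hilbert's basis theorem, since a relation $xy=1$ involves only finitely many central elements.

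\subsection{Key examples and complications}

Let $M_n^c$ be the matrix coalgebra, with $\Delta(e_{ij})=\sum_le_{il}\ot e_{lj}$, so that $\Hom(M_n^c,A)=M_n(A)$. If $xy=1$ in a ring and $\pi=1-yx$, then $\pi^2=\pi$ and $x\pi=\pi y=0$. Hence
\begin{equation}\label{eq:Phi}
\Phi=\begin{pmatrix}y&\pi\\0&x\end{pmatrix}\quad\text{is invertible, with}\quad
\Phi^{-1}=\begin{pmatrix}x&0\\ \pi&y\end{pmatrix}.
\end{equation}

\begin{Example}[the Ext hypothesis cannot be dropped]\label{ex:Z}
Let $R=\ZZ$, $D=M_2^c$ and $C=D+\ZZ z\subset D\ot\mathbb Q$, where $z=e_{21}/2$. Since $\Delta(z)=z\ot e_{11}+e_{22}\ot z$, the chain $D\subset C$ is a QT-sequence. Let $A$ be the endomorphism ring of $\ZZ^{(\mathbb N)}$, and let $x,y$ be the two shifts with $xy=1$. Define $f$ by $f|_D=\Phi$ and $f(z)=0$. Then $f|_D$ is invertible. An inverse $h$ of $f$ would satisfy $\pi=h(e_{21})=2h(z)$, but $\pi\notin2A$.
\end{Example}

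\begin{Example}[a pathlike coalgebra that is not split]\label{ex:nonsplit}
Let $C=\ZZ g\oplus\ZZ x$, with $g$ grouplike, $\eps(x)=0$ and $\Delta(x)=x\ot g+g'\ot x$, where $g'=g+2x$. This is a piece of an infiltration bialgebra, cf.\ \cite{DGM}. Its nonzero semigrouplikes are $g$ and $g'$, and it is pathlike with $C/F_0=\ZZ/2$. The Ext hypothesis fails for $A=\ZZ$. Nevertheless, if $f(g)$ and $f(g')$ are units, then $f$ has an inverse, whose value at $x$ is $-f(g')^{-1}f(x)f(g)^{-1}$.
\end{Example}

\section{Convolution inverses over an arbitrary ring}\label{sec:criterion}

\subsection{A criterion without hypotheses}

The operators $T_f$ on $M\ot C$ and $T'_f$ on $C\ot N$ from the introduction satisfy $T_hT_f=T_{fh}$ and $T'_fT'_h=T'_{fh}$.

\begin{Theorem}\label{thm:criterion}
Let $F$ be a base of $C$. A map $f\colon C\to A$ is invertible if and only if $T_f$ is injective on $M\bt F$ and $T'_f$ is injective on $F\bt N$, for all right $A$-modules $M$ and all left $A$-modules $N$.
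\end{Theorem}

\begin{proof}
Necessity is clear. Assume the injectivity conditions.

We first show that $T_f$ is injective on all of $M\ot C$. Make $M_n=M\ot(C/F)^{\ot n}$ a right $A$-module through $M$, and define
\[
\delta_n\colon M\ot C\to M_n\ot C,\qquad m\ot c\mapsto\big(m\ot\bar c_{(2)}\ot\cdots\ot\bar c_{(n+1)}\big)\ot c_{(1)}.
\]
By coassociativity, $\delta_n$ commutes with $T_f$. Suppose that $x\neq0$ and $T_fx=0$. We have $\delta_0x=x$, and $\delta_nx=0$ for large $n$ because $F$ is a base. Choose $n$ with $\delta_nx\neq0$ and $\delta_{n+1}x=0$. Up to the order of the factors, the image of $\delta_nx$ in $M_n\ot(C/F)$ equals $(\id\ot\eps)\delta_{n+1}x=0$. Thus $\delta_nx$ is a nonzero element of $M_n\bt F$ killed by $T_f$, a contradiction. By symmetry, $T'_f$ is injective on every $C\ot N$.

Next we show that $T_f$ is surjective on $A\ot C$. It is left $A$-linear, so its cokernel $N$ is a left $A$-module. Let $\varphi(c)\in N$ be the class of $1\ot c$. Then $f(c_{(1)})\varphi(c_{(2)})=0$ for every $c$, and therefore
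\[
T'_f\big(c_{(1)}\ot\varphi(c_{(2)})\big)=c_{(1)}\ot f(c_{(2)})\varphi(c_{(3)})=0.
\]
Injectivity gives $c_{(1)}\ot\varphi(c_{(2)})=0$. Applying $\eps$, we get $\varphi=0$, so $N=0$.

Hence $T_f$ is an automorphism of $A\ot C$. It is left $A$-linear and right $C$-colinear, and so is its inverse. It follows that $T_f^{-1}=T_h$ for $h(c)=(\id\ot\eps)T_f^{-1}(1\ot c)$. A map $y$ is determined by $T_y$, so $fh=hf=1$.
\end{proof}

\begin{Corollary}\label{cor:local}
Let $F$ be a base of $C$. Each of the following conditions implies that $f\colon C\to A$ is invertible.
\begin{enumerate}
\item[$1.$] $F$ is a pure submodule of $C$ and $f|_F$ is invertible.
\item[$2.$] For every finite $X\subset F$ there are $h,h'\in\Hom(C,A)$ such that $fh$ and $h'f$ agree with $1$ on $X$.
\end{enumerate}
\end{Corollary}

\begin{proof}
In the first case $F$ is a coalgebra, $M\bt F=M\ot F$, and $T_f$ acts there as the bijection $T_{f|_F}$. In the second case let $x=\sum m_i\ot c_i$ with $c_i\in F$, and let $X\subset F$ be a set of legs for the $c_i$. Then $T_hT_fx=T_{fh}x=x$. The operators $T'_f$ are treated in the same way.
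\end{proof}

If $\Ext^1_R(C/F,A)=0$, then an inverse of $f|_F$ extends to $C$. So the second condition recovers \cite[Theorem 3.3]{KM}.

\subsection{Sg-flavored and pathlike coalgebras}

We will repeatedly use the identity
\begin{equation}\label{eq:prod}
(1-fh)(1-fh')=1-f(h+h'-hfh').
\end{equation}
If $g$ is semigrouplike, that is $\Delta(g)=g\ot g$, then $\eps(g)g=g$. Hence $\eps(g)$ is idempotent, and $\eps(g)A$ is a ring with unit $\eps(g)$.

\begin{Theorem}\label{thm:sg}
Let $C$ have a base spanned by a set $G$ of semigrouplike elements. A map $f\colon C\to A$ is invertible if and only if $f(g)$ is a unit of $\eps(g)A$ for every $g\in G$.
\end{Theorem}

\begin{proof}
Evaluation at $g$ is a ring map $\Hom(C,A)\to\eps(g)A$, which proves necessity. Conversely, let $u_g\in\eps(g)A$ be the inverse of $f(g)$. Then $1-fu_g$ vanishes at $g$. For $g_1,\dots,g_n\in G$, the product $(1-fu_{g_1})\cdots(1-fu_{g_n})$ vanishes at every $g_i$. By \eqref{eq:prod} it has the form $1-fh$. The same argument works on the other side, and Corollary~\ref{cor:local} applies.
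\end{proof}

An sg-flavored coalgebra has a QT-sequence whose lowest step is spanned by its semigrouplikes \cite[Lemma 3.13]{KM}. In a pathlike coalgebra the nonzero ones are all grouplike. This gives the following.

\begin{Corollary}
A map from a pathlike coalgebra to any algebra is invertible if and only if it sends grouplikes to units. An sg-flavored bialgebra $B$ is Hopf if and only if each semigrouplike $g$ is a unit of $\eps(g)B$. A pathlike bialgebra is Hopf if and only if its grouplikes form a group.
\end{Corollary}

The last assertion is stated in \cite[Theorem 3.21]{KM}, where the proof passes through the split case. The argument above does not need a splitting.

\section{Polynomial inverses and fibres}\label{sec:poly}

The approximate inverses in the last proof were built from $f$ and constants. That is why they were defined on all of $C$.

\begin{Definition}
For $f\in\Hom(D,A)$, let $A\langle f\rangle$ be the subring of $\Hom(D,A)$ generated by $A$ and $f$. We call $f$ \emph{polynomially invertible} if for every finite $X\subset D$ there are $h,h'\in A\langle f\rangle$ such that $fh$ and $h'f$ agree with $1$ on $X$.
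\end{Definition}

\begin{Lemma}\label{lem:extend}
If $f$ is polynomially invertible, then so is every $f_B$. If $(C,D)$ is a pair, then every linear extension of $f$ to $C$ is invertible. In particular, $f$ is invertible.
\end{Lemma}

\begin{proof}
The first claim is immediate. If $\tilde f$ extends $f$, then restriction maps $A\langle\tilde f\rangle$ onto $A\langle f\rangle$, so Corollary~\ref{cor:local} applies. For the last claim take $C=D$.
\end{proof}

\subsection{Reduction to residue fields}

\begin{Theorem}\label{thm:fibre}
Let $R$ be Noetherian or let $D$ be projective over $R$. Then $f\colon D\to A$ is polynomially invertible if and only if $f_\fp$ is polynomially invertible for every prime $\fp$ of $R$.
\end{Theorem}

\begin{proof}
Assume that every $f_\fp$ is polynomially invertible, and put $\cS=A\langle f\rangle$. By symmetry it suffices to construct approximate right inverses. Clearing denominators, we obtain for each prime $\fp$ and each finite $X\subset D$ elements $s\in R\setminus\fp$ and $h\in\cS$ with
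\begin{equation}\label{eq:clear}
(s-fh)(X)\subset\fp A.
\end{equation}

\emph{The Noetherian case.} Call an ideal $\mathfrak a\subset R$ \emph{good} if for every finite $X\subset D$ there is $h\in\cS$ with $(1-fh)(X)\subset\mathfrak aA$. Any ideal containing a good ideal is good. Products of good ideals are good: apply the definition to a set of legs for $X$ and use \eqref{eq:prod}.

Suppose that $0$ is not good. Then there is an ideal that is maximal among those that are not good, and it is prime. After dividing $R$, $D$ and $A$ by this prime, we may assume that $R$ is a domain and that $0$ is the only ideal that is not good. Let $Q$ be the field of fractions, $A_{\rm tor}$ the $R$-torsion of $A$, and $A'=A/A_{\rm tor}\subset A\ot Q$.

We claim that for every finite $X$ there is $h\in\cS$ with $(1-fh)(X)\subset A_{\rm tor}$. The image of $X$ lies in a finite dimensional subcoalgebra of $D\ot Q$. Choose a basis $v_1,\dots,v_n$ of it and write $\Delta(v_j)=\sum_iv_i\ot u_{ij}$. Then
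\[
\rho\colon\Hom(D,A)\to M_n(A\ot Q),\qquad\rho(y)=\big(y(u_{ij})\big)
\]
is a ring map that sends constants to scalar matrices. The $u_{ij}$ span the subcoalgebra, so $\rho(y)=0$ implies $y(X)\subset A_{\rm tor}$.

Choose $r\neq0$ such that each $ru_{ij}$ is the image of some $d_{ij}\in D$. Applying \eqref{eq:clear} to the zero ideal and the $d_{ij}$, we find $h_1\in\cS$ and $s\neq0$ with $\rho(fh_1)=s$. We may assume that $r$ divides $s$. Since $(s^2)$ is good, there is $e=1-fh_2$ with $h_2\in\cS$ and all $e(d_{ij})\in s^2A$. Thus $\rho(e)\in M_n(sA')$. Lemma~\ref{lem:PS}, applied to the ideal $sA'$ of $A'$, gives
\[
\rho(e^m)=s\rho(y)\qquad\text{for some }m\geq1\text{ and }y\in\cS.
\]
By \eqref{eq:prod} we have $e^m=1-fh_3$ with $h_3\in\cS$. Hence $\rho\big(1-f(h_3+h_1y)\big)=0$, which proves the claim.

Now let $X$ be finite, with set of legs $X'$. By the claim there is $e_1\in1-f\cS$ such that $e_1(X')$ is killed by some $s'\neq0$. As $(s')$ is good, there is $e_2\in1-f\cS$ with $e_2(X')\subset s'A$. The product $e_1e_2\in1-f\cS$ vanishes on $X$. So $0$ is good, a contradiction.

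\emph{The projective case.} Let $X$ be finite, and let $(b_l,\beta_l)$ be a dual basis of $D$. Put $\beta\cdot d=d_{(1)}\beta(d_{(2)})$ for $\beta\in D^*$, so that $\Delta(d)=\sum_l(\beta_l\cdot d)\ot b_l$, a finite sum. It follows that the $D^*$-module $V$ generated by $X$ is finitely generated over $R$ and satisfies $\Delta(V)\subset V\bt D$. Choose generators $v_1,\dots,v_n$ and elements $c_{ij}\in D$ with $\Delta(v_j)=\sum_iv_i\ot c_{ij}$.

The ring $\cS$ acts on $V\bt A\subset D\ot A$ by the operators $T'_y$. Under the surjection $A^n\to V\bt A$, the operator $T'_y$ is induced by the matrix $(y(c_{ij}))$. For a constant $a$, the operator $T'_a$ is also induced by the scalar matrix $a$. Let $\mathfrak n$ be the annihilator of $V\bt A$ in $\cS$. It is a two-sided ideal whose elements vanish on $X$, so it suffices to show that $f\cS+\mathfrak n=\cS$.

If not, there are a simple right $\cS$-module $N$ with $N\mathfrak n=0$ and an element $0\neq n_0\in N$ with $n_0f=0$. By Schur's lemma, the annihilator $\fp$ of $N$ in $R$ is prime, and $R\setminus\fp$ acts invertibly on $N$. By \eqref{eq:clear} there is $e=s-fh$, with $s\notin\fp$, whose matrix $(e(c_{ij}))$ has entries in $\fp A$. Lemma~\ref{lem:PS} shows that $e^m\in\fp\cS+\mathfrak n$ for some $m$. Thus $0=n_0e^m=n_0s^m$, a contradiction.
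\end{proof}

\subsection{The obstruction over a field}

We recall some facts about a prime ring $A$ \cite[Chapter 2]{BMM}. Its extended centroid $Z$ is a field that contains the centre of $A$, and its central closure $B=AZ$ is a central extension containing $A$. For $z\in Z$ there is a nonzero ideal $I$ of $A$ with $Iz\subset A$. For $0\neq b\in B$ we have $Ab\cap A\neq0$. Finally, there is Martindale's lemma \cite[Theorem 2.3.3]{BMM}: if $b_1,\dots,b_r\in B$ are linearly independent over $Z$, then there are $a_l,a'_l\in A$ such that $\sum_la_lb_ja'_l$ is nonzero for $j=1$ and zero for $j>1$.

The following argument is in the spirit of the theory of centralizing extensions, cf.\ \cite{RS}.

\begin{Proposition}\label{prop:field}
Let $R=k$ be a field. Suppose that $f\colon D\to A$ is invertible but not polynomially invertible. Then:
\begin{enumerate}
\item[$1.$] There are a central extension $B$ of $A$, a field $Z\supset k$ in the centre of $B$, and a coideal of $D\ot Z$ that is killed by $f_B$ but not by $f_B^{-1}$.
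\item[$2.$] This ring $B$ is not weakly finite.
\item[$3.$] The coalgebra $D\ot\bar k$ is not pointed.
\end{enumerate}
\end{Proposition}

\begin{proof}
There is a finite dimensional subcoalgebra $U\subset D$ such that, in $\Hom(U,A)=A\ot U^*$, the element $f^{-1}$ does not lie in the subring $\cS$ generated by $A$ and $f$.

We start with (3). If $D\ot\bar k$ were pointed, the product in the proof of Theorem~\ref{thm:sg} would give $h\in\cS\ot\bar k$ such that $1-fh$ vanishes on the coradical of $U\ot\bar k$. Then $1-fh$ is nilpotent, so $f^{-1}$ lies in $(\cS\ot\bar k)\cap(A\ot U^*)=\cS$, which is false.

For (1), call an ideal $I\subset A$ \emph{good} if $1-fh\in I\ot U^*$ for some $h\in\cS$. The zero ideal is not good, and products of good ideals are good by \eqref{eq:prod}. If the union of a chain is good, then so is one of its members. By Zorn's lemma there is an ideal maximal among those that are not good, and it is prime. Dividing by it, we may assume that $A$ is prime, that all its nonzero ideals are good, and that $f^{-1}\notin\cS$. Let $Z$ and $B$ be as above, and set
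\[
\Lambda=\{\lambda\in Z\ot U^*\mid I\lambda\subset\cS\text{ for some nonzero ideal }I\subset A\}.
\]
This set contains $Z$. It is closed under sums and products, since $II'\neq0$ for nonzero ideals $I,I'$. So it is a $Z$-subalgebra.

We claim that $\cS\subset B\Lambda=B\ot_Z\Lambda$. Write $y\in\cS$ as $\sum b_j\lambda_j$, with $\lambda_j\in Z\ot U^*$ and $Z$-independent $b_j\in B$. As $\cS$ is an $A$-bimodule, Martindale's lemma gives $b\lambda_1\in\cS$ for some $b\neq0$. The nonzero ideal $AbA\cap A$ shows that $\lambda_1\in\Lambda$. The same holds for every $\lambda_j$.

Next we claim that $f^{-1}\notin B\Lambda$. Otherwise $f^{-1}=\sum a_i\lambda_i$ with $a_i\in A$ and $\lambda_i\in\Lambda$. Choose a basis $\omega_j$ of $U^*$ and a $Z$-linear projection $P\colon Z\ot U^*\to\Lambda$. Choose a nonzero ideal $I$ with $I\lambda_iP(\omega_j)\subset\cS$ for all $i,j$. Since $I$ is good, there is $h\in\cS$ with $e=1-fh=\sum e_j\omega_j$ and $e_j\in I$. As $e\in\cS\subset B\Lambda$, we also have $e=\sum e_jP(\omega_j)$. Therefore
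\[
f^{-1}=h+f^{-1}e=h+\sum_{i,j}a_ie_j\,\lambda_iP(\omega_j)\in\cS,
\]
a contradiction.

The annihilator $\Lambda^\perp\subset U\ot Z$ is a coideal, and $B\Lambda$ consists of the maps that kill it. This proves (1).

Finally, left multiplication by $f$ is bijective on $B\ot U^*$ and preserves $B\Lambda$. It induces a surjective endomorphism of the finitely generated free right $B$-module $(B\ot U^*)/B\Lambda$. This endomorphism kills the nonzero class of $f^{-1}$, which proves (2).
\end{proof}

\subsection{Dilatations and the main theorem}

The next construction turns the obstruction into a failure of Takeuchi's lemma. It is a coalgebra version of the N\'eron blow-up \cite{WW}.

\begin{Lemma}\label{lem:dil}
Let $D$ be a coalgebra over a commutative ring $k$, and let $K$ be a coideal that is a direct summand as a module. Then $C=D[t]+t^{-1}K[t]\subset D[t,t^{-1}]$ is a $k[t]$-coalgebra, and $D[t]\subset C$ is a QT-sequence.

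A map $f\colon D\to A$ that kills $K$ extends to $\tilde f\colon C\to A[t]$ with $\tilde f(t^{-1}K)=0$. If $\tilde f$ is invertible, then $f$ is invertible and $f^{-1}$ kills $K$.
\end{Lemma}

\begin{proof}
Write $D=D'\oplus K$, so that $C=D'[t]\oplus t^{-1}K[t]$. The tensor powers of $C$ over $k[t]$ embed into $D^{\ot n}[t,t^{-1}]$. We have $\eps(K)=0$ and $\Delta(t^{-1}K)\subset t^{-1}K\bt D+D\bt t^{-1}K$, which gives the first statement. If $h$ inverts $\tilde f$, then the reduction of $h|_D$ modulo $t$ inverts $f$. It kills $K$ because $h(\kappa)=t\,h(t^{-1}\kappa)$ for $\kappa\in K$.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $R$ be Noetherian or let $D$ be projective. For $f\colon D\to A$ the following are equivalent.
\begin{enumerate}
\item[$(a)$] $f$ is polynomially invertible.
\item[$(b)$] For every commutative $R$-algebra $R'$, every $R'$-algebra $B$ with an $R$-algebra map $A\to B$, and every pair $(C,D\ot R')$, each linear extension of $f_B$ to $C$ is invertible.
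\item[$(c)$] For every central extension $B$ of $A$ and every field $Z$ with an $R$-algebra map to the centre of $B$, the map $f_B\colon D\ot Z\to B$ is invertible, and its inverse kills every coideal that $f_B$ kills.
\end{enumerate}
Suppose in addition that all geometric fibres of $D$ are pointed, or that $A$ is absolutely weakly finite. Then these conditions are also equivalent to each of the following.
\begin{enumerate}
\item[$(d)$] $f$ is invertible.
\item[$(e)$] For every prime $\fp$, the map $f_\fp$ is invertible on each simple subcoalgebra of $D\ot k(\fp)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Lemma~\ref{lem:extend} shows that $(a)$ implies $(b)$ and $(d)$. Lemma~\ref{lem:dil}, with $R'=Z[t]$, shows that $(b)$ implies $(c)$.

Assume $(c)$. Since $A\ot k(\fp)$ is a central extension of $A$, each $f_\fp$ is invertible. It is polynomially invertible by Proposition~\ref{prop:field}(1). Theorem~\ref{thm:fibre} then gives $(a)$.

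Clearly $(d)$ implies $(e)$. Assume $(e)$. The coradical of a fibre is the direct sum of its simple subcoalgebras, so each $f_\fp$ is invertible by Corollary~\ref{cor:local}. Under either additional assumption it is polynomially invertible, by part (2) or (3) of Proposition~\ref{prop:field}. Theorem~\ref{thm:fibre} again gives $(a)$.
\end{proof}

\section{When the Ext hypothesis can be omitted}\label{sec:class}

\subsection{Ground rings, bases and targets}

\begin{Theorem}\label{thm:class}
\leavevmode
\begin{enumerate}
\item[$1.$] Takeuchi's lemma holds for all pairs and all targets over $R$ if and only if $R$ is von Neumann regular.
\item[$2.$] Let $D$ be an $R$-coalgebra, with $R$ Noetherian or $D$ projective. The lemma holds for all pairs $(C,D\ot R')$ and all targets, over all commutative $R$-algebras $R'$, if and only if every geometric fibre of $D$ is pointed.
\item[$3.$] Let $A$ be a ring. The lemma holds for all pairs over Noetherian ground rings and all targets that are central extensions of $A$ if and only if every central extension of $A$ is weakly finite.
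\end{enumerate}
In each case, a failure can be realized by a QT-sequence with $F_1=C$.
\end{Theorem}

\begin{proof}
(1) Over a von Neumann regular ring every submodule is pure, so Corollary~\ref{cor:local} applies.

If $R$ is not von Neumann regular, there is $t\notin t^2R$. The ideal $tR+\operatorname{Ann}(t)$ is then proper. Let $k$ be the residue field of a maximal ideal containing it, and put $\bar R=R/\operatorname{Ann}(t)$. Set
\[
C'=\bar Re_{11}\oplus\bar Re_{12}\oplus\bar Re_{22}\oplus Rz,\qquad e_{21}=tz.
\]
The $e_{ij}$ span a submodule $D'$ that is free over $\bar R$. Define $\Delta'(z)=z\ot e_{11}+e_{22}\ot z$, and define $\Delta'$ on $D'$ by the matrix coproduct. The two definitions agree on $e_{21}$. Coassociativity is clear on $D'$, and on $z$ it reduces to $e_{21}\ot e_{12}\ot z=z\ot e_{12}\ot e_{21}$, which holds.

Adjoin a grouplike $\gamma$: let $C=R\gamma\oplus C'$, with $\eps(C')=0$ and $\Delta(c)=\gamma\ot c+c\ot\gamma+\Delta'(c)$ for $c\in C'$. Define $D=R\gamma\oplus D'$ in the same way. Then $D\subset C$ is a QT-sequence.

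For $A=k\langle x,y\rangle/(xy-1)$ there is a ring isomorphism
\[
\Hom(D,A)\cong A\times M_2(A),\qquad h\mapsto\big(h(\gamma),\,(h(e_{ij})+\delta_{ij}h(\gamma))\big).
\]
The unit $(1,\Phi)$ extends to a map $f$ on $C$ with $f(z)=0$. Its inverse on $D$ takes the value $\pi\neq0$ at $e_{21}$. But every map $C\to A$ vanishes at $e_{21}=tz$, since $tA=0$. So $f$ is not invertible.

(2) Suppose that the geometric fibres are pointed. Let $B$ be an $R'$-algebra and let $f\colon C\to B$ be invertible on $D\ot R'$. The corresponding $R$-linear map $D\to B$ satisfies condition $(d)$ of Theorem~\ref{thm:main}, hence $(b)$. So $f$ is invertible.

Conversely, suppose that a geometric fibre $D\ot k$ contains $M_n^c$ with $n\geq2$. Let $A=k\langle x,y\rangle/(xy-1)$. Define $f$ to be $\operatorname{diag}(\Phi,1,\dots,1)$ on $M_n^c$ and $1$ on the other simple subcoalgebras, and extend it linearly to $D\ot k$. It is invertible by Corollary~\ref{cor:local}. It kills the coideal spanned by $e_{21},\dots,e_{n1}$, whereas $f^{-1}(e_{21})=\pi\neq0$. Lemma~\ref{lem:dil} gives a counterexample over $R'=k[t]$.

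(3) If $A$ is absolutely weakly finite, then so are its central extensions, and the implication $(d)\Rightarrow(b)$ of Theorem~\ref{thm:main} applies.

Conversely, let $B$ be a central extension with $x,y\in M_n(B)$ such that $xy=1\neq yx$. View $\Phi\in M_{2n}(B)$ as an invertible map from the $\ZZ$-coalgebra $M_{2n}^c$ to $B$. It kills the coideal spanned by the lower left block, and $\Phi^{-1}$ does not. Lemma~\ref{lem:dil} gives a counterexample over $\ZZ[t]$ with target $B[t]$.
\end{proof}

\subsection{Ground rings that are not Noetherian}

The counterexamples so far have noncommutative targets. Without the Noetherian assumption, the noncommutativity can be moved into the coalgebra.

\begin{Proposition}\label{prop:interval}
Let $L$ be an algebra over a field $k$. There are a commutative $k$-algebra $R_0$ and an $R_0$-coalgebra $D_0$, all of whose fibres are zero, such that $L$ embeds as a ring into $\Hom_{R_0}(D_0,R_0)$.
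\end{Proposition}

\begin{proof}
By an interval we mean a nonempty set $[\alpha,\beta)\subset[0,1)$. If $J$ begins where $I$ ends, we write $IJ$ for their union. For a finite union $U$ of intervals, let $L_U$ be the tensor product over $k$ of one copy of $L$ for each connected component of $U$. In particular $L_\varnothing=k$. Put $R_0=\bigoplus_UL_U$.

The product of $L_U$ and $L_V$ is zero if $U\cap V\neq\varnothing$. Otherwise it takes values in $L_{U\cup V}$: within each component of $U\cup V$, multiply the factors in their order along the line. This product is associative. It is commutative, because the order is dictated by the line. Writing $[I,a]$ for $a\in L=L_I$, we have
\[
[I,a][J,b]=[IJ,ab],\qquad[I,a]^2=0.
\]

Let $D_0$ be the $R_0$-module with a generator $d_I$ for each interval and with relations
\[
d_{IJ}=[I,1]d_J=[J,1]d_I.
\]
Set $\Delta(d_{IJ})=d_I\ot d_J$. This does not depend on where the interval is cut, since
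\[
d_{I_1I_2}\ot d_{I_3}=[I_2,1]\,d_{I_1}\ot d_{I_3}=d_{I_1}\ot d_{I_2I_3}.
\]
It respects the relations: for instance, $[I,1]\Delta(d_{J_1J_2})=d_{IJ_1}\ot d_{J_2}=\Delta(d_{IJ_1J_2})$. It is coassociative, since both iterates send $d_{I_1I_2I_3}$ to $d_{I_1}\ot d_{I_2}\ot d_{I_3}$.

For $a\in L$, the rule $\hat a(d_I)=[I,a]$ respects the relations and so defines a linear form. The relations say precisely that $\hat1$ is a counit. The map $a\mapsto\hat a$ is injective, and $\hat a\,\hat b=\widehat{ab}$. Finally, each $d_I$ is a multiple of another generator by a nilpotent element, so all fibres of $D_0$ vanish.
\end{proof}

\begin{Theorem}\label{thm:nonnoeth}
There are a commutative ring $R$, an $R$-coalgebra $C$ with a QT-sequence $F_0\subset F_1=C$, and a linear form $C\to R$ that is invertible on $F_0$ but not on $C$. Moreover, all fibres of $F_0$ can be taken to be zero, hence pointed.
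\end{Theorem}

\begin{proof}
Apply Proposition~\ref{prop:interval} to $L=k\langle x,y\rangle/(xy-1)$, and put $D=D_0\ot_kM_2^c$. Then $\Hom_{R_0}(D,R_0)$ contains $M_2(L)$. The form $\Phi$ kills the coideal $D_0\ot e_{21}$, and $\Phi^{-1}$ does not. Lemma~\ref{lem:dil} gives the example over $R=R_0[t]$.
\end{proof}

Thus the Noetherian assumption in parts (2) and (3) of Theorem~\ref{thm:class} cannot be deleted. The zero map on $D_0$ shows the same for Theorem~\ref{thm:fibre}.

\subsection{Application to antipodes}\label{sec:antipodes}

\begin{Corollary}\label{cor:hopf}
Let $B$ be an $R$-bialgebra, with $R$ Noetherian or $B$ projective. Assume that the ring $B$ is absolutely weakly finite, for instance commutative, or that its geometric fibres are pointed, for instance because $B$ is cocommutative. Then $B$ is a Hopf algebra if and only if every fibre $B\ot k(\fp)$ is.
\end{Corollary}

\begin{proof}
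Apply the equivalence of $(d)$ and $(e)$ in Theorem~\ref{thm:main} to $\id\colon B\to B$.
\end{proof}

In particular, an affine monoid scheme over a Noetherian ring is a group scheme as soon as its fibres are groups. It need not be flat or of finite type.

For general bialgebras, even a Hopf algebra in degree zero is not enough. We use the result of Nichols \cite{Nic} that there is a Hopf algebra $H$ over a field $k$ with a bi-ideal $I$ that is not stable under the antipode $S$.

\begin{Proposition}
There is a flat bialgebra $B$ over $k[t]$ with an exhaustive bialgebra filtration such that $F_0$ is a Hopf algebra, but $B$ is not.
\end{Proposition}

\begin{proof}
Inside $H[t,t^{-1}]$, let $F_n=\sum_{j=0}^nt^{-j}I^j[t]$ and $B=\bigcup_nF_n$. This algebra is torsion free, hence flat, over $k[t]$. Since $\Delta(I^n)\subset\sum_iI^i\ot I^{n-i}$, it is a bialgebra with $\Delta(F_n)\subset\sum_iF_i\bt F_{n-i}$ and $F_iF_j\subset F_{i+j}$. Moreover $F_0=H[t]$ is Hopf.

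An antipode of $B$ would restrict to $S$ on $H[t]$, by the uniqueness of convolution inverses. Hence $t^{-1}S(I)\subset B$. But $B\cap t^{-1}H=t^{-1}I$, so $S(I)\subset I$, a contradiction.
\end{proof}

\section{Conclusion and outlook}\label{sec:conclusion}

\subsection{Conclusion}

Over an arbitrary commutative ring, the invertibility of a map is still decided on the base, provided that the base is tested against all modules as in Theorem~\ref{thm:criterion}. For pathlike coalgebras the test only involves the values on grouplikes. Over a Noetherian ring the base alone suffices, except for one phenomenon: after a central extension of the target, a map may kill a coideal that its inverse does not kill. This needs both a matrix coalgebra of size at least two in a geometric fibre and a one-sided invertible matrix over the extended target.

\subsection{Outlook}

Parts (2) and (3) of Theorem~\ref{thm:class} characterize properties that are stable under base change. For one fixed ring and one fixed base or target, the lemma may hold for other reasons, as it does over a field. We have not classified these cases beyond Theorem~\ref{thm:criterion}. It would also be interesting to know for which rings $R$ the lemma holds for all commutative targets. This class contains the Noetherian rings and the von Neumann regular rings, but not the ring of Theorem~\ref{thm:nonnoeth}.

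\appendix
\section{Integrality of matrices}\label{app}

The following is a form of the theorem of Par\'e and Schelter \cite{PS}. A \emph{monomial} in a matrix $W$ is a product $a_0Wa_1\cdots Wa_i$ with $i\geq0$ and $a_j\in A$.

\begin{Lemma}\label{lem:PS}
Let $I$ be an ideal of a ring $A$ and let $W\in M_n(I)$. Then some power of $W$ is a sum of monomials in $W$, each having at least one coefficient $a_j$ in $I$.
\end{Lemma}

\begin{proof}
Such sums form an ideal $J$ of the subring $\cS\subset M_n(A)$ generated by $A$ and $W$. We use induction on $n$, the case $n=1$ being trivial. Write
\[
W=\begin{pmatrix}w&v\\u&W'\end{pmatrix},\qquad W'\in M_{n-1}(I).
\]
Say that $Y\in\cS$ \emph{represents} a column $\xi\in A^{n-1}$ if the first column of $Y$ is $\binom0\xi$. Then $W-w$ represents $u$. If $Y$ represents $\xi$, then $aY$ represents $a\xi$, and $WY-v\xi$ represents $W'\xi$. The scalars $w$ and $v\xi$ lie in $I$. Hence for each monomial $\mu$, the column $\mu(W')u$ is represented by an element congruent to $\mu(W)W$ modulo $J$.

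By induction, $W'^{\,m}=\sum_l\mu_l(W')$, where each $\mu_l$ has a coefficient in $I$. So the zero column is represented by some $Y\equiv W^{m+1}\pmod J$. This matrix $Y$ lies in $M_n(I)$ and has first column zero.

Let $Y'$ be the lower right block of $Y$. By induction again, $Y'^{\,m'}=\sum_l\nu_l(Y')$, where each $\nu_l$ has a coefficient in $I$. As $Y$ is block upper triangular, $Y^{m'}-\sum_l\nu_l(Y)$ vanishes outside the first row. It is therefore killed by left multiplication with $Y$. Thus $Y^{m'+1}\in J$, and so $W^{(m+1)(m'+1)}\in J$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMM} Beidar K.I., Martindale~III W.S., Mikhalev A.V., \emph{Rings with generalized identities}, Marcel Dekker, New York, 1996.

\bibitem{CK} Connes A., Kreimer D., Renormalization in quantum field theory and the Riemann--Hilbert problem.~I, \emph{Comm. Math. Phys.} \textbf{210} (2000), 249--273.

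\bibitem{DGM} Duchamp G.H.E., Grinberg D., Hoang Ngoc Minh V., Three variations on the linear independence of grouplikes in a coalgebra, arXiv:2009.10970.

\bibitem{GG} Gao X., Guo L., A note on connected cofiltered coalgebras, conilpotent coalgebras and Hopf algebras, arXiv:1911.02429.

\bibitem{HNS} Hai P.H., Nguyen H.D., dos Santos J.P., Fiber criteria for flatness and homomorphisms of flat affine group schemes, arXiv:2401.02006.

\bibitem{HKL} He J.-W., Kong X., Li K., A matrix decomposition for coalgebras with applications to antipode formulas, arXiv:2611.35530.

\bibitem{KM} Kaufmann R.M., Mo Y., Pathlike co/bialgebras and their antipodes with applications to bi- and Hopf algebras appearing in topology, number theory and physics, \emph{SIGMA} \textbf{18} (2022), 053, arXiv:2104.08895.

\bibitem{MM} Milnor J.W., Moore J.C., On the structure of Hopf algebras, \emph{Ann. of Math.} \textbf{81} (1965), 211--264.

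\bibitem{Mo} Mo Y., The structure of simply colored coalgebras, arXiv:2301.08462.

\bibitem{Nic} Nichols W.D., Quotients of Hopf algebras, \emph{Comm. Algebra} \textbf{6} (1978), 1789--1800.

\bibitem{PS} Par\'e R., Schelter W., Finite extensions are integral, \emph{J.~Algebra} \textbf{53} (1978), 477--479.

\bibitem{RS} Robson J.C., Small L.W., Liberal extensions, \emph{Proc. London Math. Soc.} \textbf{42} (1981), 87--103.

\bibitem{Skr} Skryabin S., Projectivity and freeness over comodule algebras, \emph{Trans. Amer. Math. Soc.} \textbf{359} (2007), 2597--2623, arXiv:math/0610657.

\bibitem{Skr2} Skryabin S., Hopf algebraic homogeneous spaces interpreted rationally: the Abe--Kanno theorem, arXiv:2607.01195.

\bibitem{SvW} Szigeti J., van Wyk L., Subrings which are closed with respect to taking the inverse, arXiv:0707.0447.

\bibitem{Tak} Takeuchi M., Free Hopf algebras generated by coalgebras, \emph{J.~Math. Soc. Japan} \textbf{23} (1971), 561--582.

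\bibitem{WW} Waterhouse W.C., Weisfeiler B., One-dimensional affine group schemes, \emph{J.~Algebra} \textbf{66} (1980), 550--568.

\end{thebibliography}

\end{document}
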